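# Dispersion and asymptotic completeness for one-dimensional charge transfer models with resonances, unstable modes and collisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the $L^1\to L^\infty$ dispersive estimate, Strichartz estimates and asymptotic completeness for matrix Schrödinger equations on the line with several moving potentials. The potentials may have threshold resonances and unstable eigenvalues, their initial positions are arbitrary, and only polynomial decay is needed. We also prove a dispersive estimate through the collision, from arbitrarily early to arbitrarily late times.

## 1. Introduction

### 1.1. The model

Let $\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\sigma_3=\operatorname{diag}(1,-1)$. For $1\le j\le m$, let $\omega_j>0$ and let $Q_j(x)$ be a measurable real symmetric $2\times2$ matrix with equal diagonal entries. Assume
$$|Q_j(x)|\le C\langle x\rangle^{-\beta},\qquad \beta>2. \tag{1.1}$$
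Put $H_j=\sigma_3(-\partial_x^2+\omega_j+Q_j)$ on $L^2=L^2(\mathbb R;\mathbb C^2)$. Fix velocities $v_1<\dots<v_m$ and arbitrary $y_j,\gamma_j\in\mathbb R$. Set $x_j(t)=y_j+v_jt$ and
$$G_j(t)f(x)=e^{i\sigma_3(v_jx/2-v_j^2t/4+\omega_jt+\gamma_j)}f(x-x_j(t)).$$
The matrix charge transfer model is
$$i\partial_t\psi=H(t)\psi,\qquad H(t)=-\sigma_3\partial_x^2+\sum_jV_j(t),\qquad V_j(t)=G_j(t)\sigma_3Q_jG_j(t)^{-1}. \tag{1.2}$$
Let $U(t,s)$ be its propagator and let $U_0(t)=e^{it\sigma_3\partial_x^2}$. The flow preserves the indefinite form $[f,g]=\langle\sigma_3f,g\rangle$. With $A^\sharp=\sigma_3A^*\sigma_3$, this says $U(t,s)^\sharp=U(s,t)$.

Our spectral hypothesis is the following. It holds trivially if there are no embedded eigenvalues.

**(N)** For each $j$ and each real $\lambda$ with $|\lambda|\ge\omega_j$, the form $[\cdot,\cdot]$ is nondegenerate on $\ker(H_j-\lambda)\subset L^2$.

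Let $E_j\subset L^2$ be the span of all generalized eigenvectors of $H_j$. It is finite-dimensional by Lemma 5 below. Put
$$E=\bigoplus_jE_j,\qquad B=\bigoplus_jH_j|_{E_j},\qquad Z(t)z=\sum_jG_j(t)z_j.$$
Let $n\ge1$ be an upper bound for the sizes of the Jordan blocks of $B$. As in [CM2], an $L^2$ solution $\psi$ is a *scattering solution* if $[\psi(t),Z(t)z]\to0$ as $t\to+\infty$ for every $z\in E$.

### 1.2. Previous results

Asymptotic completeness for scalar models is due to Yajima [Ya] and Graf [Gr]. In dimension at least three, dispersive estimates were proved by Rodnianski–Schlag–Soffer [RSS] and Cai [Ca], and Strichartz estimates by Chen [Ch] and Deng–Soffer–Yao [DSY].

In dimension one, Perelman [Pe] treated two fast potentials, and Chen–Moutinho [CM1] treated any number of fast potentials. The best result I know is that of Chen–Moutinho [CM2], which allows all distinct velocities. They assume smooth, even, exponentially decaying matrix potentials, no embedded eigenvalues, and $n\le2$. The potentials must start far apart and move away from each other. They obtain the following.

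- Asymptotic completeness holds if there are no unstable eigenvalues. With unstable eigenvalues they describe the solutions in a stable subspace, and they note that their continuous projection does not commute with the flow.
- Scattering solutions decay in $L^\infty$ at the rate $(t-s)^{-1/2}$ for weighted $L^2$ data.
- If no $H_j$ has a threshold resonance, scattering solutions satisfy weighted $(t-s)^{-3/2}$ bounds and
$$\|\psi(t)\|_\infty\lesssim(t-s)^{-1/2}\big(\|\psi(s)\|_1+e^{-cd(s)}\|\psi(s)\|_2\big),$$
where $d(s)$ is the smallest gap between the potentials.

For a single matrix potential, the $L^1\to L^\infty$ estimate is due to Krieger–Schlag [KS] in the nonresonant case. Li [Li] proved it in the resonant case under exponential decay and further structural conditions. For a single scalar potential see [GS, EKMT].

### 1.3. Results

Estimates are stated for data in $L^2$ and extend by density.

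**Theorem A.** *Assume (1.1), (N) and $\beta>2n-1$.*

**(a)** *Every scattering solution satisfies*
$$\|\psi(t)\|_\infty\le C(t-s)^{-1/2}\|\psi(s)\|_1,\qquad t>s\ge0.$$

**(b)** *There are injective linear maps $\Theta(t):E\to L^2$, $t\ge0$, with*
$$U(t,s)\Theta(s)=\Theta(t)e^{-i(t-s)B},\qquad \|\Theta(t)-Z(t)\|\le C\langle t\rangle^{2n-1-\beta}.$$
*The form $[\cdot,\cdot]$ is nondegenerate on $\operatorname{Ran}\Theta(t)$. The projection $P_c(t)$ along this space onto its $[\cdot,\cdot]$-orthogonal complement satisfies $U(t,s)P_c(s)=P_c(t)U(t,s)$. There is an isomorphism $\Omega:L^2\to\operatorname{Ran}P_c(0)$ such that $\|U(t,0)\Omega u-U_0(t)u\|_2\to0$ as $t\to+\infty$. Thus every $L^2$ solution has a unique representation*
$$\psi(t)=U(t,0)\Omega u+\Theta(t)e^{-itB}z,\qquad u\in L^2,\ z\in E.$$

**(c)** *For all distinct $t,s\ge0$ and $2\le p\le\infty$,*
$$\|U(t,s)P_c(s)f\|_p\le C|t-s|^{-(1/2-1/p)}\|f\|_{p'}.$$

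**(d)** *If $2/q+1/p=2/\tilde q+1/\tilde p=1/2$ and $p,\tilde p\in[2,\infty]$, then on $t\ge0$*
$$\Big\|U(t,0)P_c(0)f+\int_0^tU(t,s)P_c(s)g(s)\,ds\Big\|_{L^q_tL^p_x}\le C\big(\|f\|_2+\|g\|_{L^{\tilde q'}_tL^{\tilde p'}_x}\big).$$

*The constants depend on the $y_j,\gamma_j$ only through a time $t_*\ge0$ with $x_1(t_*)\le\dots\le x_m(t_*)$.*

The map $\psi(t)\mapsto\overline{\psi(-t)}$ turns (1.2) into the model with parameters $-v_j,-\gamma_j$. Applying Theorem A to that model and transforming back defines projections $P_c^-(s)$ for $s\le0$.

**Theorem B.** *If in addition $\beta\ge5/2$, then for all $s<0<t$,*
$$\|P_c(t)U(t,s)P_c^-(s)f\|_\infty\le C(t-s)^{-1/2}\|f\|_1.$$

The improvements over [CM2] are these.

1. The $L^1\to L^\infty$ estimate has no $L^2$ term and needs no nonresonance condition. It therefore covers the potentials of cubic NLS solitons, which are resonant (see [Li]).
2. Completeness holds for all solutions even when there are unstable modes, and the projections commute with the flow.
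3. No initial separation is needed. Theorem B covers an entire collision.
4. Smoothness, evenness and exponential decay are removed, and embedded eigenvalues satisfying (N) are allowed. Under the spectral assumptions of [CM2], $\beta>3$ suffices. Scalar models correspond to diagonal $Q_j$. For them (N) is automatic and $n=1$, so Theorem A needs only $\beta>2$.

The weighted $(t-s)^{-3/2}$ bounds and the Sobolev bounds of [CM2] are not addressed here.

We glue one-potential waves as in [Pe, CM1], and we use the observation of [CM2] that successive reflections occur at monotonically shifted frequencies. The use of the Wiener algebra follows [GS, EKMT]. The discrete modes are treated by versions of Kato's adiabatic generator [Ka] and Levinson's fixed point argument [Le]; an approach by exponential dichotomies was suggested in [CM2]. The main additions are a division argument at resonances and a method of images carried out in two norms that the free flow propagates. These norms carry $L^1$ data through collisions.

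## 2. Two norms propagated by the free flow

Let $\mathcal A$ be the Banach algebra of functions $h(k)=\int e^{ik\xi}d\nu(\xi)$, with norm $|\nu|(\mathbb R)$. Let $\mathcal A_0$ be the closed ideal where $\nu$ is absolutely continuous. Recall that $H^1\subset\mathcal A_0$ continuously, and that the compactly supported elements of $\mathcal A$ form a dense subset of $\mathcal A_0$. Parameter integrals of measures are taken in the weak-$*$ sense. We write $D=-i\partial_x$ and $\|h\|_{BV}=\sup|h|+\operatorname{Var}h$.

For $f\in L^2$ and $a\ge0$ put
$$C_f(a)=\sup_{b,I}\ \max\Big(\Big|\int_Ie^{i(ax^2+bx)}f_1\,dx\Big|,\ \Big|\int_Ie^{-i(ax^2+bx)}f_2\,dx\Big|\Big),$$
where $b\in\mathbb R$ and $I$ is a bounded interval. Define
$$\|f\|_X=\sup_{a\ge0}C_f(a),\qquad \|f\|_Y=\sup_{a\ge0}a^{1/2}C_f(a).$$
These norms may be infinite. They are suprema of continuous seminorms on $L^2$, so the triangle inequality applies to series and integrals that converge in $L^2$. We call $L^2$, $X$, $Y$ *the three norms*.

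**Lemma 1.**

(i) $\|f\|_X\le\|f\|_1$ and $\|f\|_\infty\lesssim\|f\|_Y\lesssim\|f\|_{BV}$.

(ii) Translations, reflections and componentwise modulations preserve the three norms. For scalar $h$, in each of the three norms, $h(D)$ is bounded by $\|h\|_{\mathcal A}$ and multiplication by $h$ is bounded by $\|h\|_{BV}$.

(iii) For $t>0$,
$$\|U_0(t)f\|_X\lesssim\|f\|_X,\qquad \|U_0(t)f\|_Y\lesssim\min\big(\|f\|_Y,\ t^{-1/2}\|f\|_X\big).$$

*Proof.* The invariances are immediate, and they give the bound for $h(D)$. Integration by parts gives the bound for multiplication. Together with the Fresnel bound $|\int_Ie^{i(ax^2+bx)}dx|\lesssim a^{-1/2}$, it also gives $\|f\|_Y\lesssim\|f\|_{BV}$. The free kernel gives $\|U_0(t)f\|_\infty\lesssim t^{-1/2}C_f(1/4t)\lesssim\|f\|_Y$. Letting $t\to0$ completes (i).

For (iii) it suffices to treat the first component. We have
$$\int_p^q e^{i(ax^2+bx)}e^{it\partial^2}f_1\,dx=\int f_1g\,dy,\qquad g=e^{it\partial^2}\big(1_{(p,q)}e^{i(ax^2+bx)}\big).$$
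Complete the square:
$$ax^2+bx+\frac{(x-y)^2}{4t}=A(x-x_*(y))^2+\varphi(y),\qquad A=a+\frac1{4t}.$$
Here $x_*$ is affine, and $\varphi$ is a quadratic polynomial whose $y^2$ coefficient is $a'=a/(1+4at)$. With $\Phi(z)=\int_z^\infty e^{iw^2}dw$,
$$g=(4\pi itA)^{-1/2}e^{i\varphi}\big(\Phi(\sqrt A(p-x_*))-\Phi(\sqrt A(q-x_*))\big).$$
Rotating the contour gives $\Phi(z)=2\Phi(0)1_{z<0}+e^{iz^2}h(z)$, where $h$ is odd and
$$h(z)=e^{i\pi/4}\int_0^\infty \exp\big(-r^2+2ie^{i\pi/4}zr\big)\,dr,\qquad z>0.$$
Thus $|h'(z)|\lesssim\langle z\rangle^{-2}$ for $z\ne0$, and $h\in BV$. The $y^2$ coefficient of $\varphi+A(p-x_*)^2$ is $1/4t$, and likewise with $q$ in place of $p$. By the multiplication bound,
$$C_{U_0(t)f}(a)\lesssim(1+4at)^{-1/2}\big(C_f(a')+C_f(1/4t)\big).$$
Since $a'\le1/4t$, this proves (iii). ∎

**Lemma 2.** For $t-s$ in a bounded subset of $(0,\infty)$, the bounds of Lemma 1(iii) hold with $U(t,s)$ in place of $U_0(t-s)$.

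*Proof.* The potentials are bounded in $L^1$ uniformly in time, so they map $Y$ to $X$. In the norm $Y$, the term of order $p$ in the Dyson series is therefore bounded by each of
$$\frac{C^{p+1}(t-s)^{(p-1)/2}}{\Gamma((p+1)/2)}\|f\|_X,\qquad \frac{C^{p+1}(t-s)^{p/2}}{\Gamma(p/2+1)}\|f\|_Y.$$
Summing gives the bounds in $Y$. Duhamel's formula then gives the bound in $X$. ∎

## 3. One potential

In this section we drop the index $j$ and put $H_0=\sigma_3(-\partial^2+\omega)$. We have $H^\sharp=H$ and $\sigma_1H\sigma_1=-H$. For real $k$, the equation $Hf=(\omega+k^2)f$ reads
$$f''=Qf+\operatorname{diag}(-k^2,\mu^2)f,\qquad \mu=\sqrt{k^2+2\omega}. \tag{3.1}$$
A solution that is bounded on $[x_0,\infty)$ satisfies there
$$\begin{aligned}
f_1(x)&=ce^{ikx}+c'e^{-ikx}+\int_x^\infty\frac{\sin k(y-x)}k(Qf)_1(y)\,dy,\\
f_2(x)&=de^{-\mu(x-x_0)}-\int_{x_0}^\infty\frac{e^{-\mu|x-y|}}{2\mu}(Qf)_2(y)\,dy,
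\end{aligned}\tag{3.2}$$
where we take $c'=0$ if $k=0$. Hence $f'$ is bounded and $f_2,f_2'=O(x^{-\beta})$. If $c=c'=0$, each substitution in (3.2) gains a factor $x^{2-\beta}$, so $f$ and $f'$ decay faster than any power.

Call $f$ *outgoing at $+\infty$* if $c'=0$. Define *outgoing at $-\infty$* by reflecting $x$.

Let $\mathsf g(z,\xi)$ be the Green function of $-\Delta+2\omega$ on $\mathbb R^2$. It is positive, radially decreasing and exponentially decaying, and it lies in $L^2\cap W^{1,1}$. We have
$$\frac{\sin kz}k=\frac12\int_{-z}^ze^{ik\xi}d\xi,\qquad \frac{e^{-\mu|z|}}{2\mu}=\int\mathsf g(z,\xi)e^{ik\xi}d\xi. \tag{3.3}$$
Since $\mathsf g>0$ and $\partial_z\mathsf g\le0$ for $z>0$, it follows that
$$\|\sin(kz)/k\|_{\mathcal A}=|z|,\qquad \|e^{-\mu|z|}\|_{\mathcal A}+\|e^{-\mu|z|}/\mu\|_{\mathcal A}\lesssim e^{-\sqrt{2\omega}|z|}. \tag{3.4}$$

**Lemma 3.** There are solutions $e^\pm(x,k)$ of (3.1) with $\sup_x\|e^\pm(x,\cdot)\|_{\mathcal A}<\infty$ and
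$$e_1^\pm=e^{ikx}+R^\pm(k)e^{-ikx}+o(1)\quad(x\to\mp\infty),\qquad e_1^\pm=T^\pm(k)e^{ikx}+o(1)\quad(x\to\pm\infty).$$
Moreover $R^\pm$ and $T^\pm-1$ belong to $\mathcal A_0$, and the matrix
$$S(k)=\begin{pmatrix}R^+(k)&T^-(-k)\\T^+(k)&R^-(-k)\end{pmatrix}$$
is unitary.

*Proof.* It suffices to construct $e^+$. The construction for $Q(-x)$, evaluated at $(-x,-k)$, then gives $e^-$.

*Matching at $x=0$.* Fix $k_0$. Say that a function is *locally in $\mathcal A$* if it belongs to $\mathcal A$ after multiplication by a smooth cutoff equal to one near $k_0$. By Wiener's lemma, this property passes to reciprocals of functions that do not vanish at $k_0$.

By (3.4), for large $x_0$ the integral operator in (3.2) is a contraction in the norm $\sup_{x\ge x_0}\|f(x,\cdot)\|_{\mathcal A}$. It is also a contraction in the supremum norm for each fixed $k$. The outgoing solutions are thus parametrized bijectively by $(c,d)\in\mathbb C^2$. The fundamental matrix of (3.1) is smooth in $k$, so these solutions are locally in $\mathcal A$ uniformly for $x\ge0$. The same holds on the left.

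For $\alpha\in\mathbb C^2\times\mathbb C^2$, let $f_\alpha$ equal the corresponding outgoing solution on each half-line. Let $f_{\rm in}$ vanish for $x>0$, and for $x<0$ let it be the outgoing solution at $-k$ with $(c,d)=(1,0)$. Write $Jf\in\mathbb C^4$ for the jump of $(f,f')$ at $0$. We seek $e^+=f_\alpha+f_{\rm in}$ with
$$J(f_\alpha+f_{\rm in})=0. \tag{3.5}$$
This is a $4\times4$ linear system for $\alpha$, with coefficients locally in $\mathcal A$. Its kernel at $k_0$ is the space $\mathcal N$ of global solutions that are outgoing at both ends.

Let $\mathcal N_0=\mathcal N\cap L^2=\ker(H-\omega-k_0^2)$. The flux $\operatorname{Im}(\bar f^Tf')$ of a solution is constant. For $f\in\mathcal N$ with outgoing amplitudes $c_\pm$, this gives $k_0(|c_+|^2+|c_-|^2)=0$. Hence $\mathcal N=\mathcal N_0$ unless $k_0=0$.

*Division.* For $\phi\in\mathcal N$ and a piecewise solution $f$ at $k$, put $W=\phi^Tf'-\phi'^Tf$. Away from $0$,
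$$W'=-(k^2-k_0^2)\phi^T\sigma_3f.$$
The jump of $W$ at $0$ is a linear functional $\ell_\phi(Jf)$, and the map $\phi\mapsto\ell_\phi$ is injective. If $\phi\in\mathcal N_0$ and $f=f_\alpha$ or $f_{\rm in}$, then
$$\ell_\phi(Jf)=(k^2-k_0^2)\int\phi^T\sigma_3f\,dx. \tag{3.6}$$
The integral is locally in $\mathcal A$ because $\phi$ decays rapidly.

Now let $k_0=0$, let $\phi\in\mathcal N$, and let $f$ be outgoing at $+\infty$. By (3.2),
$$g:=f_1'-ikf_1=-\int_x^\infty e^{ik(y-x)}(Qf)_1\,dy$$
has local $\mathcal A$-norm $O(\langle x\rangle^{1-\beta})$. Also $\phi_1'$ and $\phi_2$ are integrable. The function $W-ik\phi_1f_1$ vanishes at $+\infty$, and its derivative is $-ik(\phi_1'f_1+\phi_1g)+k^2\phi_2f_2$. Therefore
$$\frac{W(0+)}k=i(\phi_1f_1)(0+)+i\int_0^\infty(\phi_1'f_1+\phi_1g)\,dx-k\int_0^\infty\phi_2f_2\,dx.$$
The right side is locally in $\mathcal A$, and at $k=0$ it equals $i(\phi_1f_1)(+\infty)$. Reflect $x$ for the left half-line, and also change the sign of $k$ for $f_{\rm in}$. We find that $\ell_\phi(Jf_\alpha)/k$ and $\ell_\phi(Jf_{\rm in})/k$ are locally in $\mathcal A$, and that for $f=f_\alpha$
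$$\frac{\ell_\phi(Jf)}k\Big|_{k=0}=i(\phi_1f_1)(+\infty)+i(\phi_1f_1)(-\infty). \tag{3.7}$$

Choose a basis of $\mathcal N_0$ and extend it to a basis of $\mathcal N$. Extend the resulting functionals $\ell_\phi$ to a basis of $(\mathbb C^4)^*$, and write (3.5) in this basis. Divide the equations coming from $\mathcal N_0$ by $k^2-k_0^2$. Divide the other equations coming from $\mathcal N$ by $k$. The new system again has coefficients locally in $\mathcal A$.

Suppose $\alpha$ lies in its kernel at $k_0$. The equations that we divided hold automatically at $k_0$ in their undivided form, so $f=f_\alpha\in\mathcal N$. If $k_0=0$, the expression (3.7) vanishes for all $\phi\in\mathcal N$, and the choice $\phi=\bar f$ gives $f_1(\pm\infty)=0$. In every case, then, $f\in\mathcal N_0$. The divided equations (3.6) and hypothesis (N) now give $f=0$.

The new system is therefore invertible at $k_0$. Cramer's rule and Wiener's lemma give a solution $e^+$ that is locally in $\mathcal A$ uniformly in $x$. Its coefficients $T^+,R^+$ are entries of $\alpha$. The solution is unique for $k\ne k_0$ near $k_0$.

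*High frequencies.* Let $\zeta$ be smooth, zero near $0$, and one outside $[-1,1]$. Consider
$$f=e^{ikx}\binom10-\zeta(k/K)\int\operatorname{diag}\Big(\frac{ie^{ik|x-y|}}{2k},\frac{e^{-\mu|x-y|}}{2\mu}\Big)Q(y)f(y,k)\,dy.$$
The $H^1$ norms of $\zeta(k/K)/k$ and $\zeta(k/K)/\mu$ tend to zero as $K\to\infty$. For large $K$ the equation is thus solved by contraction in $\sup_x\|f(x,\cdot)\|_{\mathcal A}$. This gives $e^+$ for $|k|\ge K$, and shows that $T^+-1$ and $R^+$ agree there with elements of $\mathcal A_0$.

The local solutions agree on overlaps, by continuity and by uniqueness off a discrete set. A finite partition of unity gives the global bounds. Finally, flux conservation for linear combinations of $e^+(\cdot,k)$ and $e^-(\cdot,-k)$ shows that $S(k)$ is an isometry. ∎

Define
$$\mathcal E^\pm u(x)=(2\pi)^{-1/2}\int\big(e^\pm(x,k)\hat u_1(k)+\sigma_1e^\pm(x,k)\hat u_2(k)\big)\,dk.$$
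Put $\mathsf T^\pm=T^\pm(D)$ and $\mathsf R^\pm u(x)=(R^\pm(D)u)(-x)$. Define the remainder $\mathcal K^\pm$ by
$$\mathcal E^\pm=\mathcal M^\pm+\mathcal K^\pm,\qquad \mathcal M^\pm=1_{\pm x<0}(1+\mathsf R^\pm)+1_{\pm x>0}\mathsf T^\pm. \tag{3.8}$$

**Lemma 4.** For either sign, $\mathcal E$ and $\mathcal E^\sharp$ are bounded in the three norms, and $\|\mathcal Eu\|_\infty\lesssim\|u\|_\infty$. The operator $\mathcal K$ is compact on $L^2$. As $r\to\infty$, the operator norms of $1_{|x|>r}\mathcal K$ and $\mathcal K1_{|x|>r}$ tend to zero for each of the three norms. For $r\ge1$ and $p\in\{2,\infty\}$,
$$\begin{gathered}
\|\mathcal Ku\|_{L^\infty(|x|>r)}\lesssim r^{1-\beta}\|u\|_X,\qquad \|\mathcal Ku\|_{L^p(|x|>r)}\lesssim r^{2-\beta}\|u\|_p,\\
\|\partial_x\mathcal Ku\|_{L^p(|x|>r)}\lesssim r^{1-\beta}\|u\|_p.
\end{gathered}\tag{3.9}$$

*Proof.* Use the first equation of (3.2) for $x>0$, its mirror image for $x<0$, and the whole-line Green function for the second component. By (3.3), $\mathcal Ku=\mathcal K^0u_1+\sigma_1\mathcal K^0u_2$, where
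$$\mathcal K^0=\int\Lambda_y\,Q(y)\,e(y,D)\,dy,\qquad \Lambda_y=\operatorname{diag}(\Lambda_y^1,\Lambda_y^2).$$
The integral kernels are
$$\Lambda_y^1(x,\xi)=\tfrac12\,1_{\{x\text{ lies between }0\text{ and }y\}}1_{\{|\xi|<|y-x|\}},\qquad \Lambda_y^2(x,\xi)=-\mathsf g(x-y,\xi).$$

Let $|w|_*=\sup_I|\int_Iw|$, so that $|w|_*\lesssim\|w\|_X$. Both $\Lambda_y$ and $\Lambda_y^*$ have norm $O(\langle y\rangle)$ in each of the following senses:
$$\text{Hilbert–Schmidt},\qquad |\cdot|_*\to L^1,\qquad L^\infty\to BV. \tag{3.10}$$
For $\Lambda_y^1$ with $y>0$, this is read off from
$$\Lambda_y^1w(x)=\tfrac121_{(0,y)}(x)\int_{x-y}^{y-x}w,\qquad (\Lambda_y^1)^*w(\xi)=\tfrac121_{|\xi|<y}\int_0^{y-|\xi|}w,$$
and the case $y<0$ is symmetric. For $\Lambda_y^2$, use $\mathsf g\in L^2\cap W^{1,1}$ and
$$\Big|\int\mathsf g(z,\xi)w(\xi)\,d\xi\Big|\le\mathsf g(z,0)|w|_*.$$
The last bound holds because $\mathsf g(z,\cdot)$ is even and decreasing in $|\xi|$. The adjoint is covered by the symmetry of $\mathsf g$.

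The operators $e(y,D)$ and their adjoints are convolutions with measures of bounded mass, and $\int\langle y\rangle|Q(y)|dy<\infty$. Thus $\mathcal K$ and $\mathcal K^*$ are bounded in all the senses (3.10). With Lemma 1, this proves the boundedness and compactness assertions.

For fixed $y$, the operators $1_{|x|>r}\Lambda_y$ and $\Lambda_y1_{|\xi|>r}$ tend to zero in all the senses (3.10). Splitting the measure of $e(y,\cdot)$ at $|\xi|=r/2$ shows the same for $\Lambda_yQ(y)e(y,D)1_{|x|>r}$. Dominated convergence in $y$ gives the two limits.

In (3.9), $\Lambda_y^1$ contributes only for $|y|>r$. Its three relevant norms are $O(1)$, $O(|y|)$ and $O(1)$, which give the stated powers of $r$. For $\Lambda_y^2$, each quantity in (3.9) is bounded pointwise by $C|x-y|^{-1/2}e^{-c|x-y|}$ times the relevant norm of $u$. For $p=2$ this follows from Plancherel and (3.3), and for $p=\infty$ from (3.4). Integrating against $|Q(y)|$ gives $O(\langle x\rangle^{-\beta})$, which suffices. ∎

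**Lemma 5.** The span $E$ of the generalized eigenvectors of $H$ is finite-dimensional. Its elements and their first derivatives decay faster than any power. There is a projection $P=P^\sharp$ onto $E$ with
$$1-P=\tfrac12\big(\mathcal E^+(\mathcal E^+)^\sharp+\mathcal E^-(\mathcal E^-)^\sharp\big). \tag{3.11}$$
In particular, $[\cdot,\cdot]$ is nondegenerate on $E$.

*Proof.* By (3.1), $e^{-itH}\mathcal E^\pm=\mathcal E^\pm e^{-itH_0}$, and hence $(\mathcal E^\pm)^\sharp e^{-itH}=e^{-itH_0}(\mathcal E^\pm)^\sharp$. Let $A$ be the right side of (3.11). It commutes with $e^{-itH}$.

Modulo compact operators, $A=\frac12\sum_\pm\mathcal M^\pm(\mathcal M^\pm)^*$. Identify scalar functions on $\mathbb R$ with pairs of functions of $r=|x|>0$. Since $S$ is unitary, this operator has the kernel
$$\frac1{4\pi}\int(e^{-ikr}+Se^{ikr})(e^{ikr'}+S^*e^{-ikr'})\,dk=\delta(r-r')+h(r+r').$$
Here $h\in L^1$, because $S$ is constant modulo $\mathcal A_0$. A Hankel operator with an $L^1$ kernel is a norm limit of Hilbert–Schmidt operators. So $1-A$ is compact.

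A compact operator that commutes with $e^{-itH_0}$ is zero, since this unitary group tends weakly to zero. Therefore $(\mathcal E^\epsilon)^\sharp(1-A)\mathcal E^{\epsilon'}=0$ for all signs $\epsilon,\epsilon'$, and $A^2=A^3$. It follows that $P=1-A^2$ is a compact projection. Its range is finite-dimensional and invariant under $e^{-itH}$, so it lies in $E$.

Conversely, $(\mathcal E^\pm)^\sharp$ annihilates $E$, because $H_0$ has no eigenvectors. Hence $\operatorname{Ran}P=E$ and $AP=0$. This gives $A=A^3=A^2=1-P$.

By (N), embedded eigenvalues have no nontrivial Jordan chains. Their eigenvectors decay rapidly by (3.2) and the symmetry $\sigma_1$. For any other eigenvalue $\lambda$, the kernel of $(H_0-\lambda)^{-1}$ decays exponentially. Iterate
$$z=(H_0-\lambda)^{-1}\big((H-\lambda)z-\sigma_3Qz\big)$$
and use induction along each Jordan chain to obtain the decay. ∎

Integration by parts now gives
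$$|[f,z]|\lesssim\min(\|f\|_2,\|f\|_X,\|f\|_\infty)\,\|z\|_2,\qquad z\in E. \tag{3.12}$$

## 4. A parametrix by the method of images

For an operator $A_j$ associated with $H_j$ in Section 3, write $A_j(t)=G_j(t)A_jG_j(t)^{-1}$. A *free wave* is a function of the form $U_0(t)u$. By Galilean invariance, $\mathsf T_j^\pm(t)$ and $\mathsf R_j^\pm(t)$ map free waves to free waves. Likewise, $\mathcal E_j^\pm(t)$ maps free waves to solutions of the equation with the single potential $V_j(t)$.

Put $\kappa=\frac1{16}\min_j(v_{j+1}-v_j)$, or $\kappa=1$ if $m=1$. For $t\ge2t_*$ we have $x_{j+1}(t)-x_j(t)\ge8\kappa t$. This inequality is the only way in which the $y_j$ enter the constants.

Fix an initial time $s$, and evaluate operators at $s$ when no time is shown. We will solve
$$\begin{aligned}
a_{j+1}&=p_j+\mathsf T_j^+a_j+\mathsf R_j^-b_j &&(1\le j<m),\\
b_{j-1}&=q_j+\mathsf R_j^+a_j+\mathsf T_j^-b_j &&(1<j\le m),
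\end{aligned}\qquad a_1=b_m=0. \tag{4.1}$$
Here $a_j$ and $b_j$ represent waves incident on potential $j$ from the left and from the right. Let $\mathcal S$ be the operator on $(a_2,\dots,a_m,b_1,\dots,b_{m-1})$ given by the right side with $p=q=0$.

**Lemma 6.** In each of the three norms, $\|\mathcal S^N\|^{1/N}\to0$ uniformly in $s$.

*Proof.* The entries of $\mathcal S^N$ are sums of at most $2^N$ products of $N$ transmissions and reflections. At most $m-2$ transmissions are consecutive, so each product contains $\nu\ge\lfloor N/m\rfloor$ reflections. After $\mathsf R_j^+$, the next reflection is some $\mathsf R_l^-$ with $l<j$. After $\mathsf R_j^-$, it is some $\mathsf R_l^+$ with $l>j$.

Consider the first component; for the second, change the signs of the velocities. Transmission preserves the frequency $k$. Reflection at $j$ multiplies by $R_j^\pm(k-v_j/2)$ and then applies an isometry that sends $k$ to $v_j-k$. If the reflections occur at $j_1,j_2,\dots$, the arguments $k_i$ of their coefficients therefore satisfy
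$$k_{i+1}=-k_i+\tfrac12(v_{j_i}-v_{j_{i+1}}).$$
The last term alternates in sign. Hence $k_i=(-1)^{i-1}(k-d_i)$, where the sequence $d_i$ is monotone with steps at least $8\kappa$. The whole product is an isometry composed with one Fourier multiplier. Its symbol is a product of $N$ shifted coefficients, $\nu$ of which have the form $R(\pm(k-d_i))$.

Let $\varepsilon(d)$ be the supremum of $\|R(\pm\,\cdot)R'(\pm(\cdot-d'))\|_{\mathcal A}$ over $|d'|\ge d$, all signs, and all reflection coefficients $R,R'$. Compactly supported functions are dense in $\mathcal A_0$, so $\varepsilon(d)\to0$ as $d\to\infty$. Pair reflection $i$ with reflection $i+\lfloor\nu/2\rfloor$. The $\mathcal A$-norm of the symbol is then at most
$$C^N\,\varepsilon\big(8\kappa\lfloor\nu/2\rfloor\big)^{\lfloor\nu/2\rfloor}.$$
Lemma 1(ii) finishes the proof. ∎

Put $w(r)=1+r^{-1/2}$.

**Proposition 7.** For all sufficiently large $s$ and all $t\ge s$, there are strongly continuous operators $N(t,s)$ on $L^2$ with the following properties.

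(i) $N(s,s)f-f\in\operatorname{Ran}Z(s)$.

(ii) $U_0(-t)N(t,s)$ converges strongly as $t\to\infty$, and
$$\|N(t,s)f\|_2+\|N(\cdot,s)f\|_{L^4((s,\infty);L^\infty)}\lesssim\|f\|_2,\qquad \|N(t,s)f\|_\infty\lesssim(t-s)^{-1/2}\|f\|_X.$$

(iii) $\|N(t,s)f\|_\infty\lesssim\|f\|_Y$.

(iv) The error $\mathcal R(t,s)=(i\partial_t-H(t))N(t,s)$ satisfies
$$\|\mathcal Rf\|_2\lesssim t^{1-\beta}\|f\|_2,\qquad \|\mathcal Rf\|_1\lesssim\min\big(t^{1-\beta}w(t-s)\|f\|_X,\ t^{2-\beta}\|f\|_Y\big).$$

*Proof.* **Construction.** Let $c_j(t)=(x_j(t)+x_{j+1}(t))/2$, with $c_0=-\infty$ and $c_m=+\infty$. Choose a smooth increasing $\theta$ that equals $0$ on $(-\infty,-1]$ and $1$ on $[1,\infty)$. Put
$$\theta_j(t,x)=\theta\Big(\frac{x-c_j(t)}{\kappa t}\Big),\qquad \theta_0=1,\quad \theta_m=0,\qquad \chi_j=\theta_{j-1}-\theta_j.$$
The $\chi_j$ form a partition of unity, and $\chi_j=1$ within distance $3\kappa t$ of $x_j(t)$.

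Let $f_j=1_{(c_{j-1}(s),c_j(s))}f$, $a_j^0=\frac12(\mathcal E_j^+)^\sharp f_j$ and $b_j^0=\frac12(\mathcal E_j^-)^\sharp f_j$. By (3.11),
$$\mathcal E_j^+a_j^0+\mathcal E_j^-b_j^0=(1-P_j)f_j. \tag{4.2}$$
Using Lemma 6, solve (4.1) by its Neumann series with
$$p_j=\mathsf T_j^+a_j^0+(1+\mathsf R_j^-)b_j^0,\qquad q_j=(1+\mathsf R_j^+)a_j^0+\mathsf T_j^-b_j^0.$$
All these functions depend boundedly on $f$ in the three norms, uniformly in $s$. Define
$$\Psi_j(t)=\mathcal E_j^+(t)U_0(t-s)(a_j^0+a_j)+\mathcal E_j^-(t)U_0(t-s)(b_j^0+b_j),\qquad \Psi(t,s)f=\sum_j\chi_j\Psi_j(t).$$
We first prove (ii)–(iv) for $\Psi$.

**Bounds and limit.** The estimates in (ii) and (iii) follow from Lemmas 1 and 4 and the free Strichartz estimate $\|U_0(\cdot)u\|_{L^4L^\infty}\lesssim\|u\|_2$.

The $\mathcal K$ terms in $\Psi_j$ tend to zero in $L^2$ by compactness. Each remaining term has the form $g(t,x)U_0(t)u$, where $g$ is bounded and $g(t,tv)$ converges for almost every $v$, say to $g_\infty(v)$. The stationary phase asymptotics of $U_0(t)u$ in $L^2$ give $U_0(-t)g(t)U_0(t)u\to g_\infty(2\sigma_3D)u$.

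**Error.** By (3.8) and (4.1), the $\mathcal M$ part of $\Psi_j$ on $x>x_j(t)$ is $U_0(t-s)(a_{j+1}+b_j)$. The $\mathcal M$ part of $\Psi_{j+1}$ on $x<x_{j+1}(t)$ is the same free wave. Between the two centres, $\Psi_{j+1}-\Psi_j$ thus consists only of $\mathcal K$ terms. Now
$$(i\partial_t-H)\Psi f=\sum_{j=1}^{m-1}\big(i\partial_t\theta_j+\sigma_3\partial_x^2\theta_j+2\sigma_3(\partial_x\theta_j)\partial_x\big)(\Psi_{j+1}-\Psi_j)-\sum_{l\ne j}V_l\chi_j\Psi_j.$$
The derivatives of $\theta_j$ are $O(1/t)$. They are supported in an interval of length $2\kappa t$ at distance at least $3\kappa t$ from all the centres. Also $\|V_l\chi_j\|_1\lesssim t^{1-\beta}$ and $\|V_l\chi_j\|_\infty\lesssim t^{-\beta}$ for $l\ne j$.

Let $u$ range over the free waves in the definition of the $\Psi_j$, evaluated at time $t$. By (3.9), the error is bounded in $L^2$ by $Ct^{1-\beta}\sum\|u\|_2$, and in $L^1$ by
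$$C\sum\Big(\min\big(t^{1-\beta}\|u\|_X,\ t^{2-\beta}\|u\|_\infty\big)+t^{1-\beta}\|u\|_\infty\Big).$$
Lemma 1 now gives (iv).

**Initial value.** Write $g\approx g'$ if $\|g-g'\|\le o(1)\|f\|$ in each of the three norms as $s\to\infty$, uniformly in $f$. Say that $g$ *lives on* a set $J$ if $g\approx1_Jg$. Put
$$J_j^-=(-\infty,x_j(s)-3\kappa s],\qquad J_j^+=[x_j(s)+3\kappa s,\infty).$$
By (4.2), Lemmas 4 and 5, and (3.12),
$$1_{J_j^+}(p_j-f_j)\approx0,\qquad 1_{J_j^-}(q_j-f_j)\approx0. \tag{4.3}$$
In particular, $p_j$ lives on $x\le c_j(s)$ and $q_j$ lives on $x\ge c_{j-1}(s)$. We claim that
$$a_j,\ \mathsf T_j^+a_j,\ \mathsf R_j^-b_j\ \text{ live on }J_j^-,\qquad b_j,\ \mathsf T_j^-b_j,\ \mathsf R_j^+a_j\ \text{ live on }J_j^+. \tag{4.4}$$

Given $\epsilon>0$, truncate the Neumann series after $M$ terms, and then restrict the measures of all $T_j^\pm,R_j^\pm$ to $[-r,r]$. The resulting error is at most $\epsilon\|f\|$ for suitable $M,r$ independent of $s$. Also restrict $p_j,q_j$ to the half-lines just found. The source in (4.1) then satisfies
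$$\operatorname{supp}a_j\subset(-\infty,x_j-d],\qquad \operatorname{supp}b_j\subset[x_j+d,\infty)\qquad\text{for all }j,$$
with $d=4\kappa s$. A truncated transmission enlarges supports by at most $r$. A truncated reflection does the same and then reflects about $x_j$. Each step therefore decreases $d$ by at most $r$. Since $(M+1)r<\kappa s$ for large $s$, this proves (4.4).

From (4.4), (3.8) and the limit $\mathcal K1_{|x|>r}\to0$ we get $\mathcal E_j^+a_j\approx a_j$ and $\mathcal E_j^-b_j\approx b_j$. The support of $\chi_j$ lies in $J_{j-1}^+$ and in $J_{j+1}^-$ whenever these sets are defined. So (4.1), (4.3) and (4.4) give
$$\chi_ja_j\approx\chi_jf_{j-1},\qquad \chi_jb_j\approx\chi_jf_{j+1},$$
where $f_0=f_{m+1}=0$. Consequently
$$\chi_j\Psi_j(s)\approx\chi_j(f_{j-1}+f_j+f_{j+1}-P_jf_j)\approx\chi_jf-P_jf_j.$$
Summing over $j$ gives $\Psi(s,s)f=(1+\mathcal D_s)f-\sum_jP_jf_j$, where the operator norm of $\mathcal D_s$ tends to zero for each of the three norms. Then $N(t,s)=\Psi(t,s)(1+\mathcal D_s)^{-1}$ satisfies (i)–(iv). It is strongly continuous because all the factors are, and the series converge uniformly. ∎

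## 5. A flow that decouples the discrete modes

Fix a Hermitian inner product on $E=\bigoplus E_j$. For a map $A:E\to L^2$ put $A^\dagger=A^*\sigma_3$. By Lemma 5, $Z^\dagger Z$ converges to an invertible matrix as $t\to\infty$. For large $t$ define
$$L=(Z^\dagger Z)^{-1}Z^\dagger,\qquad \Pi=ZL,\qquad \Pi_c=1-\Pi.$$
Let $\rho=(i\partial_t-H)Z+ZB$. Explicitly, $\rho(t)z=-\sum_{l\ne j}V_l(t)G_j(t)z_j$, which is $O(t^{-\beta}|z|)$ in every $L^p$. Set
$$F=\rho L+Z(Z^\dagger Z)^{-1}\rho^\dagger\Pi_c.$$
Then
$$\|F(t)\|_{L^p\to L^q}\lesssim t^{-\beta},\qquad 1\le p,q\le\infty. \tag{5.1}$$

Let $\widetilde U$ be the propagator of $H+F$, and put $U_c(t,s)=\widetilde U(t,s)\Pi_c(s)$. Since $FZ=\rho$, we have $\widetilde U(t,s)Z(s)=Z(t)e^{-i(t-s)B}$. If $i\partial_t\eta=(H+F)\eta$, then
$$i\partial_t(Z^\dagger\eta)=B^*Z^\dagger\eta+(Z^\dagger\rho-\rho^\dagger Z)L\eta.$$
This is a homogeneous linear equation for $Z^\dagger\eta$, so the family $\operatorname{Ran}\Pi_c=\ker Z^\dagger$ is invariant. On this family the form is conserved, because $F$ maps $\ker Z^\dagger$ into $\operatorname{Ran}Z$. Hence
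$$\widetilde U(t,s)=U_c(t,s)+Z(t)e^{-i(t-s)B}L(s),\qquad U_c(t,s)=\Pi_c(t)\widetilde U(t,s),\qquad U_c(t,s)^\sharp=U_c(s,t). \tag{5.2}$$

We will use the inequality
$$\int_s^t(t-\tau)^{-1/2}\tau^{1-\beta}w(\tau-s)\,d\tau\lesssim s^{2-\beta}\langle t-s\rangle^{-1/2},\qquad 1\le s<t. \tag{5.3}$$
For $t-s\le1$ the integral is $O(s^{1-\beta})$. Otherwise split it at the midpoint. The first half is $O((t-s)^{-1/2}s^{2-\beta})$ and the second half is $O(t^{1-\beta}(t-s)^{1/2})$, which proves (5.3).

**Proposition 8.** For $t_0$ large and $t>s\ge t_0$, the operator $U_c(t,s)$ satisfies Proposition 7(ii). If $\beta\ge5/2$, it also satisfies Proposition 7(iii).

*Proof.* By (5.1), $\mathcal R'=\mathcal R-FN$ obeys the bounds in Proposition 7(iv). Duhamel's formula and Proposition 7(i) give
$$U_c(t,s)=\Pi_c(t)N(t,s)+i\int_s^tU_c(t,\tau)\mathcal R'(\tau,s)\,d\tau. \tag{5.4}$$
Iterating this Volterra equation gives $U_c=\sum_{p\ge0}N_p$, where
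$$N_0=\Pi_cN,\qquad N_{p+1}(t,s)=i\int_s^tN_p(t,\tau)\mathcal R'(\tau,s)\,d\tau.$$
The projections $\Pi_c$ are uniformly bounded on $L^2$ and $L^\infty$, so $N_0$ satisfies the three estimates in (ii). Passing from $N_p$ to $N_{p+1}$ multiplies each constant by at most $Ct_0^{2-\beta}\le1/2$. For the two estimates with $L^2$ data this is Minkowski's inequality. For the third it follows from (5.3) and $\|\cdot\|_X\le\|\cdot\|_1$.

The $L^\infty$ decay and density show that $\Pi(t)N(t,s)\to0$ strongly. The existence of the strong limit therefore passes to $N_0$, and by dominated convergence to each $N_p$ and to their sum.

If $\beta\ge5/2$, the integral in (5.4), applied to $f$, has $L^\infty$ norm at most $C\|f\|_Y\int_0^t(t-\tau)^{-1/2}\tau^{-1/2}d\tau\lesssim\|f\|_Y$. ∎

By (5.2), the $L^2\to L^2$ and $L^1\to L^\infty$ bounds for $U_c$ hold in both time directions. Their constants do not change when $t_0$ is enlarged.

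## 6. Proof of Theorem A

The assumptions $\beta>2$ and $\beta>2n-1$ imply $\beta>n+1$. Below, $\delta$ denotes a small positive constant depending on $B$.

### Step 1: the discrete modes

Fix an eigenvalue $\lambda$ of $B$, with generalized eigenspace $E_\lambda$, and let $\alpha=\operatorname{Im}\lambda$. Let $\pi_{<\alpha}$ be the spectral projection of $B$ for the eigenvalues with imaginary part less than $\alpha$. Put $\Pi_<=Z\pi_{<\alpha}L+1_{\alpha>0}\Pi_c$ and
$$\mathcal G(t,\tau)=\begin{cases}\widetilde U(t,\tau)\Pi_<(\tau),&\tau<t,\\-\widetilde U(t,\tau)(1-\Pi_<(\tau)),&\tau>t.\end{cases}$$
On $E_\lambda$ we solve
$$\Theta(t)=Z(t)+i\int_{t_0}^\infty\mathcal G(t,\tau)F(\tau)\Theta(\tau)e^{i(t-\tau)B}\,d\tau,\qquad t\ge t_0. \tag{6.1}$$
By (5.2), the product $\|\mathcal G(t,\tau)\|\,\|e^{i(t-\tau)B}|_{E_\lambda}\|$ is $O(e^{-\delta(t-\tau)})$ for $\tau<t$ and $O(\langle\tau-t\rangle^{2n-2})$ for $\tau>t$. Its integral against $\tau^{-\beta}$ is $O(t^{2n-1-\beta})$. For large $t_0$, (6.1) is thus a contraction on bounded continuous families of maps $E_\lambda\to L^2$. Its solution satisfies
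$$\|\Theta(t)-Z(t)\|\lesssim t^{2n-1-\beta},$$
with a constant independent of $t_0$.

By Duhamel's formula, $\psi=\Theta(t)e^{-itB}z$ solves $(i\partial_t-H-F)\psi=-F\psi$, which is (1.2). Define $\Theta$ on $E$ by linearity, and extend it to $[0,t_0]$ by the flow.

For large $t_0$, the matrix $\Theta^\dagger\Theta$ is uniformly invertible on $[t_0,\infty)$, and
$$P_c=1-\Theta(\Theta^\dagger\Theta)^{-1}\Theta^\dagger$$
satisfies $\|P_c-\Pi_c\|\le1/2$ there and $\|P_c-\Pi_c\|\to0$. The flow preserves the form and the family $\operatorname{Ran}\Theta$. So $P_c(t)=P_c(t)^\sharp$ is defined for all $t\ge0$ and commutes with the flow.

### Step 2: the $L^2$ bound

For any solution $\psi$, put $\eta=\Pi_c\psi$ and $z=L\psi$. For $t,s\ge t_0$,
$$\eta(t)=U_c(t,s)\psi(s)+i\int_s^tU_c(t,\tau)F\psi\,d\tau,\qquad i\dot z=Bz-LF\psi. \tag{6.2}$$
If $\psi=P_c\psi$, then $\|\psi\|_2\le2\|\eta\|_2$. Gronwall's inequality, in either time direction, gives $\|\psi(t)\|_2\lesssim\|\psi(s)\|_2$. The propagator is bounded on $[0,t_0]$, so (c) holds for $p=2$. Also $\Pi\psi=(P_c-\Pi_c)\psi\to0$, so every such $\psi$ is a scattering solution.

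### Step 3: scattering solutions

Let $\psi$ be a scattering solution, so that $z(t)\to0$. By (6.2) and Gronwall's inequality, $\psi$ is bounded in $L^2$. Put $\pi_-=\pi_{<0}$ and $\pi_+=1-\pi_-$. No nonzero solution of $i\dot z=Bz$ in $\operatorname{Ran}\pi_+$ tends to zero. Hence, for $t\ge s\ge t_0$,
$$z(t)=e^{-i(t-s)B}\pi_-z(s)+i\int_s^te^{-i(t-\tau)B}\pi_-LF\psi\,d\tau-i\int_t^\infty e^{-i(t-\tau)B}\pi_+LF\psi\,d\tau. \tag{6.3}$$
Define
$$A_s(f)=|L(s)f|+\sup_{t>s}\frac{\|U_c(t,s)f\|_\infty}{w(t-s)},\qquad M=\sup_{t>s}\frac{t^\beta\|F\psi(t)\|_1}{w(t-s)}.$$
The number $M$ is finite by (5.1) and the $L^2$ bound on $\psi$. By Proposition 8 and (3.12),
$$A_s(f)\lesssim\|f\|_X,\qquad\text{and}\qquad A_s(f)\lesssim\|f\|_Y\ \text{ if }\beta\ge5/2. \tag{6.4}$$

By (5.3), the integral in (6.2), measured in $L^\infty$, and the first integral in (6.3) are $O(t_0^{-1}M\langle t-s\rangle^{-1/2})$. The last integral in (6.3) is at most
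$$CM\int_t^\infty\tau^{n-1-\beta}w(\tau-s)\,d\tau\lesssim Mt^{-1}\lesssim t_0^{-1/2}M\langle t-s\rangle^{-1/2}.$$
Consequently
$$\|\psi(t)-U_c(t,s)\psi(s)\|_\infty\lesssim\big(|z(s)|+t_0^{-1/2}M\big)\langle t-s\rangle^{-1/2}.$$
Applying (5.1) from $L^\infty$ to $L^1$ gives $M\lesssim A_s(\psi(s))+t_0^{-1/2}M$. For large $t_0$ we absorb the last term and obtain
$$\|\psi(t)-U_c(t,s)\psi(s)\|_\infty\lesssim\langle t-s\rangle^{-1/2}A_s(\psi(s)). \tag{6.5}$$
We now fix $t_0$.

For $s\ge t_0$, it follows that $\|\psi(t)\|_\infty\lesssim(t-s)^{-1/2}\|\psi(s)\|_X$. For $s<t_0$ and $t\le2t_0$, the same bound is Lemma 2. For $s<t_0$ and $t>2t_0$, apply the bound from time $t_0$ and use $\|\psi(t_0)\|_X\lesssim\|\psi(s)\|_X$, again from Lemma 2. This proves (a).

### Step 4: the projected propagator

Evaluate (6.1) at time $s$ and apply $U_c(t,s)$. Only $\tau<s$ contributes if $\alpha>0$, and only $\tau>s$ contributes if $\alpha\le0$. In both cases $\|e^{i(s-\tau)B}|_{E_\lambda}\|\lesssim\tau^{n-1}$. Hence
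$$\|U_c(t,s)\Theta(s)\|_{E\to L^\infty}\lesssim\int_{t_0}^\infty|t-\tau|^{-1/2}\tau^{n-1-\beta}\,d\tau\lesssim t^{-1/2},\qquad t\ge s\ge t_0. \tag{6.6}$$
Taking $t=s$ shows that $\Theta(s)$ is bounded in $L^\infty$, so $|\Theta(s)^\dagger f|\lesssim\|f\|_1$.

At $s=t_0$, only $\tau>t_0$ occurs. Since $[f,U_c(t_0,\tau)g]=[U_c(\tau,t_0)f,g]$, we get
$$|\Theta(t_0)^\dagger f|\lesssim|L(t_0)f|+\int_{t_0}^\infty\tau^{n-1-\beta}\|U_c(\tau,t_0)f\|_\infty\,d\tau\lesssim A_{t_0}(f). \tag{6.7}$$

Write $P_c(s)f=f-\Theta(s)\zeta$, where $|\zeta|\lesssim|\Theta(s)^\dagger f|$. By (6.5) and (6.6),
$$\|U(t,s)P_c(s)f-U_c(t,s)f\|_\infty\lesssim\langle t-s\rangle^{-1/2}\big(A_s(f)+|\Theta(s)^\dagger f|\big). \tag{6.8}$$
This proves (c) for $p=\infty$ and $t>s\ge t_0$.

For $0\le s\le t_0$ and $t>s$ we claim the stronger bounds
$$\|U(t,s)P_c(s)f\|_\infty\lesssim(t-s)^{-1/2}\|f\|_X,\qquad \|U(t,s)P_c(s)f\|_\infty\lesssim\|f\|_Y\ \text{ if }\beta\ge5/2. \tag{6.9}$$
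For $t\ge2t_0$, write the operator as $U(t,t_0)P_c(t_0)U(t_0,s)$. The bounds follow from Lemma 2, Proposition 8, (6.4), (6.7) and (6.8). For $t\le2t_0$, write
$$U(t,s)P_c(s)f=U(t,s)f-\Theta(t)e^{-i(t-t_0)B}\zeta,\qquad |\zeta|\lesssim A_{t_0}(U(t_0,s)f).$$
By Lemma 2 and (6.4), it remains to bound $\Theta(t)$ in $L^\infty$ for $0\le t\le t_0$. This follows by duality from
$$|\Theta(t)^\dagger g|\lesssim|\Theta(t_0)^\dagger U(t_0,t)g|\lesssim\|g\|_1.$$

Thus (c) holds for $p=\infty$ and $t>s\ge0$. Taking $\sharp$-adjoints gives the case $t<s$, and interpolation gives all $p$.

### Step 5: completeness

For $f\in\operatorname{Ran}P_c(0)$, the limit $\mathcal Wf=\lim_{t\to\infty}U_0(-t)U(t,0)f$ exists. This follows from (6.2), Proposition 8, dominated convergence, and $z(t)\to0$. By Step 2, $\|\mathcal Wf\|_2$ is comparable to $\|f\|_2$. So $\mathcal W$ is injective and has closed range.

Let $\hat u\in C_c^\infty$ vanish near all the points $\pm v_j/2$. Nonstationary phase gives $\|V_j(t)U_0(t)u\|_2=O(t^{-\beta})$. The derivative
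$$\frac d{dt}P_c(0)U(0,t)U_0(t)u=iU(0,t)P_c(t)\sum_jV_j(t)U_0(t)u$$
is therefore integrable, by Step 2. Let $f\in\operatorname{Ran}P_c(0)$ be the limit of $P_c(0)U(0,t)U_0(t)u$. Step 2 gives $\|U(t,0)f-P_c(t)U_0(t)u\|_2\to0$. Since $\|P_c-\Pi_c\|\to0$ and $\Pi(t)U_0(t)u\to0$, we conclude that $\mathcal Wf=u$.

Such $u$ are dense in $L^2$, so $\mathcal W$ is onto. Taking $\Omega=\mathcal W^{-1}$ completes (b).

### Step 6: Strichartz estimates

Put $\mathcal U(t)=U(t,0)P_c(0)$ and $\psi(t)=\mathcal U(t)f$. On $[t_0,\infty)$, (6.2), Proposition 8 and Minkowski's inequality give $\|\eta\|_{L^4L^\infty}\lesssim\|f\|_2$. Formula (6.3) gives $|z(t)|\lesssim t^{-1}\|f\|_2$. On $[0,t_0]$ we use Duhamel's formula relative to $U_0$. Thus $\|\psi\|_{L^4L^\infty}\lesssim\|f\|_2$, and interpolation with $L^\infty L^2$ gives all the homogeneous estimates.

Since $U(t,s)P_c(s)=\mathcal U(t)\mathcal U(s)^\sharp$, duality gives the inhomogeneous estimates with $\int_0^\infty$ in place of $\int_0^t$. The Christ–Kiselev lemma [CK] states that an integral operator bounded from $L^{\tilde q'}_t$ to $L^q_t$, with Banach space values, stays bounded when restricted to $s<t$, provided $\tilde q'<q$. Here $\tilde q'\le4/3<4\le q$. This proves (d) and completes Theorem A. ∎

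## 7. Proof of Theorem B

The norm $X$ is defined by pairing with $\bar g$, where $g$ is one of
$$1_Ie^{i(ax^2+bx)}\binom10,\qquad 1_Ie^{-i(ax^2+bx)}\binom01,\qquad a\ge0.$$
The Fresnel bound gives $C_g(a')\lesssim(a+a')^{-1/2}$, so $\|g\|_Y\lesssim1$. Apply the second estimate in (6.9) to the time-reversed model. It gives $\|U(s,0)P_c^-(0)\bar g\|_\infty\lesssim1$ for $s<0$. Therefore
$$\big|[U(0,s)P_c^-(s)f,\bar g]\big|=\big|[f,U(s,0)P_c^-(0)\bar g]\big|\lesssim\|f\|_1.$$
Taking the supremum over $g$ gives $\|U(0,s)P_c^-(s)f\|_X\lesssim\|f\|_1$. The first estimate in (6.9) now yields
$$\|P_c(t)U(t,s)P_c^-(s)f\|_\infty=\|U(t,0)P_c(0)\,U(0,s)P_c^-(s)f\|_\infty\lesssim t^{-1/2}\|f\|_1.$$
Applying this bound to the time-reversed model and taking $\sharp$-adjoints gives the same estimate with $|s|^{-1/2}$ in place of $t^{-1/2}$. Since $\max(t,|s|)\ge(t-s)/2$, the theorem follows. ∎

## References

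[Ca] K. Cai, *Fine properties of charge transfer models*, arXiv:math-ph/0311048.

[Ch] G. Chen, *Strichartz estimates for charge transfer models*, arXiv:1507.07644.

[CK] M. Christ, A. Kiselev, *Maximal functions associated to filtrations*, J. Funct. Anal. 179 (2001).

[CM1] G. Chen, A. Moutinho, *Dispersive analysis for one-dimensional charge transfer models*, arXiv:2505.00867.

[CM2] G. Chen, A. Moutinho, *Scattering theory and dispersive estimates for general 1d charge transfer models*, arXiv:2510.11807.

[DSY] Q. Deng, A. Soffer, X. Yao, *Endpoint Strichartz estimates for charge transfer Hamiltonians*, arXiv:1507.03870.

[EKMT] I. Egorova, E. Kopylova, V. Marchenko, G. Teschl, *Dispersion estimates for one-dimensional Schrödinger and Klein–Gordon equations revisited*, arXiv:1411.0021.

[Gr] G. M. Graf, *Phase space analysis of the charge transfer model*, Helv. Phys. Acta 63 (1990).

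[GS] M. Goldberg, W. Schlag, *Dispersive estimates for Schrödinger operators in dimensions one and three*, Comm. Math. Phys. 251 (2004).

[Ka] T. Kato, *On the adiabatic theorem of quantum mechanics*, J. Phys. Soc. Japan 5 (1950).

[KS] J. Krieger, W. Schlag, *Stable manifolds for all monic supercritical focusing nonlinear Schrödinger equations in one dimension*, J. Amer. Math. Soc. 19 (2006).

[Le] N. Levinson, *The asymptotic nature of solutions of linear systems of differential equations*, Duke Math. J. 15 (1948).

[Li] Y. Li, *Dispersive estimates for 1D matrix Schrödinger operators with threshold resonance*, arXiv:2307.04943.

[Pe] G. Perelman, *Some results on the scattering of weakly interacting solitons for nonlinear Schrödinger equations*, in Spectral Theory, Microlocal Analysis, Singular Manifolds, Akademie Verlag, 1997.

[RSS] I. Rodnianski, W. Schlag, A. Soffer, *Dispersive analysis of charge transfer models*, Comm. Pure Appl. Math. 58 (2005).

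[Ya] K. Yajima, *A multi-channel scattering theory for some time dependent Hamiltonians, charge transfer problem*, Comm. Math. Phys. 75 (1980).
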